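\documentclass[11pt]{article}
\usepackage{amsmath, amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Tr}{\operatorname{Tr}}
\newenvironment{pf}{\noindent{\bf Proof}:\quad}{\hfill$\square$\medskip}

\begin{document}

\title{Mean field dynamics of fermions without the BBGKY hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Bardos, Golse, Gottlieb and
Mauser that derives the time-dependent Hartree-Fock equation from
$N$-body dynamics with mean field scaling. As in their work, the
interaction is any bounded symmetric two-body operator and the initial
data are any symmetric densities with Slater closure. We replace the
comparison of two hierarchies by one scalar Gronwall inequality, for the
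fluctuation of the field acting on a single particle. The argument
covers all times at once and yields an error bound in the trace norm.
\end{abstract}

\smallskip
\noindent
{\bf Mathematical subject codes:} 35Q40, 35Q55, 81V70, 82C10

\section{Introduction}

This article gives a simple proof of the theorem of Bardos, Golse,
Gottlieb and Mauser \cite{BGGM} on the mean field limit for fermions.
The theorem concerns the von Neumann equation
\begin{equation}
\label{vN}
 i\hbar\frac{d}{dt}D_N(t) = [H_N,D_N(t)],
 \qquad
 H_N = \sum_{j=1}^N L^{(N)}_j + \frac1N\sum_{1\le j<k\le N}V_{jk},
\end{equation}
with a bounded two-body interaction $V$. Its hypothesis, {\it Slater
closure}, is that the partial traces of $D_N(0)$ are related
asymptotically like those of a Slater determinant. Its conclusion is
that this property persists, and that the one-particle density operator
follows the time-dependent Hartree-Fock (TDHF) equation.

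The proof in \cite{BGGM} adapts the method of Spohn \cite{Spohn}. The
partial traces of $D_N(t)$ solve the BBGKY hierarchy, and the
antisymmetrized tensor powers of the TDHF solution solve a second
hierarchy, whose remainder must be estimated at every order. The
difference is iterated into a series that converges for
$t<\hbar/(2\|V\|)$, and the argument is then restarted on successive time
intervals. This approach was extended to quasifree initial states in
\cite{BGGM2} and to many-body interactions in \cite{BDGGM}. Fr\"ohlich
and Knowles \cite{FK} treated Slater determinants with Coulomb
interaction by a Schwinger-Dyson expansion.

Several later methods use Gronwall's lemma in place of an expansion.
Among them are Pickl's counting method \cite{Pickl} and its fermionic
version \cite{PP,BBPPT}, the Fock space method of \cite{BPS,BJPSS},
and, for the Hartree equation, the recent entropy and purification
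methods of \cite{GLW,LW}. These measure the distance from a reference
state, which is a determinant, a quasifree state or a tensor power.
Closeness to such a state in the sense they require is not among the
hypotheses of \cite{BGGM}. To our knowledge the hierarchy argument has
remained the only proof of the theorem in its original generality.

We estimate instead the error that the mean field approximation makes in
the Hamiltonian of one particle. If $W$ is the Hartree-Fock field, this
error is the operator
\[
   X_j = \frac1N\sum_{k\ne j}V_{jk} - W_j .
\]
Let $\gamma(t)$ be its root mean square in the state $D_N(t)$. In a
frame that moves with the TDHF flow, the $n^{th}$ partial trace has
speed at most $2n\gamma(t)+n^2/N$. A variance computation involving
three particles shows that $\gamma$ is small initially. The main point
is that $\gamma$ satisfies a closed linear integral inequality. Only one
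term stands in the way: in it, a two-body operator $B_{1j}$ separates
$X_j$ from the state. But this term is an average over $j$, and on
squaring it we can use
\[
   B_{1j}X_jX_kB_{1k} = X_kB_{1j}B_{1k}X_j + O(1/N)
   \qquad (j\ne k).
\]
Each factor $X$ thus reaches the state on the opposite side. No
hierarchy, series or subdivision of time is needed, and the only
permutation identities used concern two or three particles.

The closest earlier argument that we know is that of Golse and Paul
\cite{GP} for the Hartree equation with factorized data. They apply
Gronwall's lemma to the fluctuations of empirical averages of one-body
observables, and close the estimate by using the Fourier transform to
split the potential into products of one-body operators. A general
bounded $V$ has no absolutely convergent splitting of this kind, and the
reordering above takes its place. Comparing with independent motion in
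the mean field, and computing a variance for that motion only, is the
idea of the classical coupling method \cite{Sznitman}. The role of
fluctuations around the mean field is stressed in \cite{PP}, and
commutator bounds of order $1/N$ were used for bosons in \cite{ES}.
From \cite{BGGM} we take the setting and two short computations,
(\ref{opnorm}) and (\ref{contraction}) below, both of which are proved
here.

Section~2 fixes notation and recalls Slater closure. Section~3 describes
the TDHF equation and ends with the statement of the theorem. Section~4
reduces the theorem to a bound on $\gamma$, Section~5 contains the
estimates, and Section~6 completes the proof. Section~7 is an appendix
that restates the result for wavefunctions.

\section{Symmetric density operators and Slater closure}

Let $\HH$ be a Hilbert space. We write $\|\cdot\|$, $\|\cdot\|_2$ and
$\|\cdot\|_{tr}$ for the operator, Hilbert-Schmidt and trace norms. A
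permutation $\pi$ of $\{1,\ldots,n\}$ acts on $\HH^{\otimes n}$ by the
unitary operator $U_\pi$ that permutes the factors. For a trace class
operator $F$ on $\HH$, set
\[
   \Sigma_n = \sum_\pi \operatorname{sgn}(\pi)U_\pi ,
   \qquad
   F_n^- = F^{\otimes n}\Sigma_n = \Sigma_nF^{\otimes n}.
\]
A {\it density} is a nonnegative operator of trace $1$. A density on
$\HH^{\otimes N}$ is {\it symmetric} if it commutes with all the
$U_\pi$, as every state of $N$ fermions does. The partial trace $T_{:n}$
of a trace class operator $T$ on $\HH^{\otimes N}$ is defined by
$\Tr(T_{:n}A)=\Tr(T(A\otimes I))$ for all bounded $A$ on
$\HH^{\otimes n}$. For a symmetric density $D$, let
\[
   \varepsilon_n(D) = \big\|D_{:n}-D_{:1}^{\otimes n}\Sigma_n\big\|_{tr}.
\]
Note that $\varepsilon_1(D)=0$.

\begin{definition}[\cite{BGGM}]
A sequence of symmetric densities $D_N$ on $\HH^{\otimes N}$ {\bf has
Slater closure} if $\varepsilon_n(D_N)\to0$ as $N\to\infty$, for every
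fixed $n$.
\end{definition}

For trace class operators $T$ and $F$ on $\HH$ we have
\begin{equation}
\label{swap}
   \big(U_{(12)}(T\otimes F)\big)_{:1} = FT .
\end{equation}
This is immediate for operators of rank one, and extends by linearity
and continuity. Taking $T=F=D_{:1}$ gives $\Tr F_2^-=1-\Tr F^2$, so that
\begin{equation}
\label{opnorm}
   \|D_{:1}\|^2 \le \Tr F^2 = \Tr\big(D_{:2}-F_2^-\big)
   \le \varepsilon_2(D).
\end{equation}
Our small parameter, for a symmetric density $D$ on $\HH^{\otimes N}$
with $N\ge3$, is
\[
   \delta(D) = \Big(\varepsilon_2(D)+\varepsilon_3(D)+\|D_{:1}\|
   +\frac1N\Big)^{1/2}.
\]
By (\ref{opnorm}), Slater closure implies that $\delta(D_N)\to0$.

\section{The time-dependent Hartree-Fock equation}

For each $N$, let $L=L^{(N)}$ be any self-adjoint operator on $\HH$. Let
$V$ be a bounded Hermitian operator on $\HH\otimes\HH$ commuting with
$U_{(12)}$. Subscripts, as in $L_j$ and $V_{jk}=V_{kj}$, indicate the
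particles on which an operator acts. The solution of (\ref{vN}) is
\[
   D_N(t) = e^{-itH_N/\hbar}D_N(0)e^{itH_N/\hbar},
\]
and it is a symmetric density if $D_N(0)$ is one.

The TDHF equation is
\begin{equation}
\label{TDHF}
   i\hbar\frac{d}{dt}F(t) = [L,F(t)] + [V,F_2^-(t)]_{:1}.
\end{equation}
A {\it mild solution} is a family of Hermitian trace class operators,
continuous in the trace norm, such that
\[
   e^{itL/\hbar}F(t)e^{-itL/\hbar} = F(0)
   -\frac{i}{\hbar}\int_0^t
   e^{isL/\hbar}\,[V,F_2^-(s)]_{:1}\,e^{-isL/\hbar}\,ds .
\]
Every Hermitian trace class $F(0)$ gives rise to a unique mild solution
on $[0,\infty)$ \cite{Bove}.

The first assertion below is Theorem~3.1 of \cite{BGGM}. The second is
the quantitative form in which we prove it.

\begin{theorem}
\label{main}
For each $N$, let $D_N(t)$ solve (\ref{vN}) with a symmetric density as
initial value, and let $F^{(N)}(t)$ be the mild solution of (\ref{TDHF})
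with $F^{(N)}(0)=D_{N:1}(0)$.

If $\{D_N(0)\}$ has Slater closure, then for every $t>0$ so does
$\{D_N(t)\}$, and
\[
   \lim_{N\to\infty}\big\|D_{N:1}(t)-F^{(N)}(t)\big\|_{tr}=0 .
\]

More precisely, there is an absolute constant $C$ such that, for any
symmetric initial density with $N\ge3$, all $n\le N$ and all $t\ge0$,
\begin{equation}
\label{rate}
   \big\|D_{N:n}(t)-F^{(N)}(t)^{\otimes n}\Sigma_n\big\|_{tr}
   \le \varepsilon_n(D_N(0)) + Cn\,\delta(D_N(0))\,e^{5\|V\|t/\hbar}.
\end{equation}
\end{theorem}

\section{Two dynamics, and their difference}

Fix $N\ge3$, and write $F(t)=F^{(N)}(t)$ and $\delta=\delta(D_N(0))$. If
$V=0$, both evolutions are free and (\ref{rate}) is obvious. Otherwise
we choose units of time and energy in which $\hbar=\|V\|=1$. The letter
$C$ denotes absolute constants that may change from line to line, and
$O(a)$ denotes a number, vector or operator of norm at most $Ca$.

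The {\it Hartree-Fock field} is the bounded operator $M(t)$ on $\HH$
defined by
\[
   \Tr\big(M(t)T\big) = \Tr\big(V\Sigma_2\,(T\otimes F(t))\big)
   \qquad\hbox{for all trace class } T .
\]
It is Hermitian because $V\Sigma_2$ and $F(t)$ are, it is norm
continuous in $t$, and $\|M(t)\|\le2\|F(t)\|_{tr}$. Replacing $T$ by
$TA$ with $A$ bounded shows that
\begin{equation}
\label{M}
   \big(V\Sigma_2\,(T\otimes F(t))\big)_{:1} = M(t)T .
\end{equation}
Taking $T=F(t)$ and subtracting the adjoint, we get
$[V,F_2^-(t)]_{:1}=[M(t),F(t)]$.

Let $u(t)$ be the unitary propagator of $L+M(t)$. To be precise, recall
that for a strongly continuous family $A(t)$ of bounded Hermitian
operators, the equation $i\dot w=A(t)w$, $w(0)=I$, has a strongly
differentiable unitary solution \cite[Theorem~X.69]{RS}. We take
$A(t)=e^{itL}M(t)e^{-itL}$ and put $u(t)=e^{-itL}w(t)$. The mild form of
(\ref{TDHF}) says that $G(t)=e^{itL}F(t)e^{-itL}$ solves
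$i\dot G=[A,G]$. Hence $w^*Gw$ is constant, that is,
\begin{equation}
\label{unitary}
   F(t) = u(t)F(0)u(t)^* .
\end{equation}

We now view the $N$-particle system in the frame that moves with
$u=u(t)$. Set
\[
   V(t) = (u^*)^{\otimes2}\,V\,u^{\otimes2},
   \qquad
   W(t) = u^*M(t)u,
   \qquad
   \widetilde D(t) = (u^*)^{\otimes N}D_N(t)\,u^{\otimes N}.
\]
Then $V(t)$ is Hermitian, commutes with $U_{(12)}$ and has norm $1$. By
(\ref{M}) and (\ref{unitary}), $\|W(t)\|\le2$ and
\begin{equation}
\label{W}
   \big(V(t)\Sigma_2\,(T\otimes F(0))\big)_{:1} = W(t)T .
\end{equation}

As usual, a mixed state can be treated as a vector by taking a square
root. Let
\[
   \psi(t) = (u^*)^{\otimes N}e^{-itH_N}D_N(0)^{1/2}.
\]
This is a unit vector in the Hilbert space of Hilbert-Schmidt operators
on $\HH^{\otimes N}$, with inner product
$\langle\phi,\psi\rangle=\Tr(\phi^*\psi)$. Bounded operators $A$ act on
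that space by left multiplication, and
$\langle\psi(t),A\psi(t)\rangle=\Tr(A\widetilde D(t))$. The vector
$\psi$ evolves under the difference of the two Hamiltonians:\footnote{No
domain condition is needed. The interaction picture propagator
$w_N=(e^{itL})^{\otimes N}e^{-itH_N}$ has the bounded, strongly
continuous generator
$(e^{itL})^{\otimes N}\big(\frac1N\sum_{j<k}V_{jk}\big)(e^{-itL})^{\otimes N}$,
and $\psi=(w^*)^{\otimes N}w_ND_N(0)^{1/2}$. The product rule gives
(\ref{K}) strongly, and then in the Hilbert-Schmidt norm by dominated
convergence.}
\begin{equation}
\label{K}
   i\frac{d}{dt}\psi(t) = K(t)\psi(t),
   \qquad
   K(t) = \frac1N\sum_{j<k}V_{jk}(t) - \sum_jW_j(t).
\end{equation}
The terms of $K(t)$ that involve particle $j$ add up to
\[
   X_j(t) = \frac1N\sum_{k\ne j}V_{jk}(t) - W_j(t),
\]
a Hermitian operator of norm at most $3$. We define the {\it
fluctuation}
\[
   \gamma(t) = \|X_j(t)\psi(t)\|_2 .
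\]
It is continuous in $t$, and it does not depend on $j$ because
$\widetilde D(t)$ is symmetric. This one function controls every partial
trace.

\begin{proposition}
\label{speed}
For $n\le N$ and $t\ge0$,
\[
   \big\|\widetilde D_{:n}(t)-\widetilde D_{:n}(0)\big\|_{tr}
   \le 2n\int_0^t\gamma(s)\,ds + \frac{n^2t}{N}.
\]
\end{proposition}

\begin{pf}
Let $A$ act on the first $n$ particles, with $\|A\|\le1$. The terms of
$K$ that involve none of these particles commute with $A$, so
\[
   [K,A] = \sum_{j\le n}[X_j,A]-\frac1N\sum_{j<k\le n}[V_{jk}(t),A].
\]
By the Cauchy-Schwarz inequality,
$|\langle\psi,[X_j,A]\psi\rangle|\le2\gamma$. Therefore
$\frac{d}{dt}\langle\psi,A\psi\rangle=i\langle\psi,[K,A]\psi\rangle$ has
modulus at most $2n\gamma+n^2/N$. Integrate, and take the supremum
over $A$.
\end{pf}

\section{Fluctuation estimates}

We first show that each operator $X_1(s)$ is small on the {\it initial}
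state. This is the only estimate in which the closure relations and the
form of the Hartree-Fock field play a role.

\begin{lemma}
\label{initial}
For every $s\ge0$, \ $\|X_1(s)\psi(0)\|_2\le C\delta$.
\end{lemma}

\begin{pf}
In this proof $V,W,D,F$ stand for $V(s),W(s),D_N(0),F(0)$. Let $c$ be
the real number $\Tr(WFW)$. Expanding the square and using the symmetry
of $D$,
\[
   \|X_1(s)\psi(0)\|_2^2
   = \Tr(V_{13}D_{:3}V_{12}) - 2\operatorname{Re}\Tr(VD_{:2}W_1)
     + c + O(1/N).
\]
Replacing $D_{:3}$ by $F_3^-$ and $D_{:2}$ by $F_2^-$ costs
$O(\varepsilon_3(D)+\varepsilon_2(D))$. It remains to see that both
traces then equal $c+O(\|F\|)$, for the total will be
$c-2c+c+O(\delta^2)$.

By (\ref{W}), $(VF_2^-)_{:1}=WF$, so $\Tr(VF_2^-W_1)=c$. For the other
trace, the identities $\Sigma_3=(I-U_{(13)}-U_{(23)})(I-U_{(12)})$ and
$V_{13}U_{(23)}=U_{(23)}V_{12}$ give
\[
   V_{13}F_3^- = V_{13}(I-U_{(13)})\,(F_2^-\otimes F)
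   - U_{(23)}\big((VF_2^-)\otimes F\big).
\]
Trace out the third particle, using (\ref{W}) in the first term and
(\ref{swap}) in the second. Both formulas remain valid in the presence
of a spectator particle, since the operators $T\otimes T'$ span a dense
subspace of the trace class on $\HH\otimes\HH$. We obtain
\begin{equation}
\label{contraction}
   (V_{13}F_3^-)_{:2} = W_1F_2^- - (I\otimes F)VF_2^- .
\end{equation}
Since $\|F_2^-\|_{tr}\le2$ and
$\Tr(W_1F_2^-V)=\overline{\Tr(VF_2^-W_1)}=c$, it follows that
$\Tr(V_{13}F_3^-V_{12})=c+O(\|F\|)$.
\end{pf}

The next lemma is what allows us to dispense with a hierarchy. It says
that, on average over $j$, an operator may be inserted between $X_j$ and
the state at almost no cost.

\begin{lemma}
\label{average}
If $B$ is a Hermitian operator on $\HH\otimes\HH$ with $\|B\|\le1$, then
\[
   \Big\|\frac1N\sum_{j=2}^NX_j(t)B_{1j}\psi(t)\Big\|_2
   \le \gamma(t)+\frac{C}{\sqrt N}.
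\]
\end{lemma}

\begin{pf}
We omit the argument $t$. Let $j,k\ge2$ be distinct. Then
\[
   [X_k,B_{1j}] = \frac1N[V_{1k}+V_{jk},B_{1j}] = O(1/N).
\]
Deleting the common term $V_{jk}/N$ from $X_j$ and $X_k$ changes their
commutator by $O(1/N)$, so we also have
\[
   [X_j,X_k] = \frac1{N^2}\sum_{l\ne j,k}[V_{jl},V_{kl}]+O(1/N) = O(1/N).
\]
In the product $B_{1j}X_jX_kB_{1k}$ we can therefore move $X_k$ to the
far left and $X_j$ to the far right, with error $O(1/N)$. Thus
\[
   \langle X_jB_{1j}\psi,\,X_kB_{1k}\psi\rangle
   = \langle X_k\psi,\,B_{1j}B_{1k}X_j\psi\rangle+O(1/N),
\]
which has modulus at most $\gamma^2+C/N$. Now expand the square of the
norm in the statement. The terms with $j\ne k$ contribute at most
$\gamma^2+C/N$, and those with $j=k$ at most $9/N$.
\end{pf}

\begin{lemma}
\label{growth}
For every $s\ge0$,
\[
   \gamma(s) \le \|X_1(s)\psi(0)\|_2
   +\int_0^s\Big(5\gamma(t)+\frac{C}{\sqrt N}\Big)dt .
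\]
\end{lemma}

\begin{pf}
Freeze $Y=X_1(s)$ and $B=V(s)$, so that
$Y=\frac1N\sum_{j\ge2}B_{1j}-W_1(s)$. All other quantities are evaluated
at time $t\in[0,s]$. Write $K=X_1+R$, where the Hermitian operator $R$
does not involve particle $1$. By (\ref{K}),
\[
   i\frac{d}{dt}Y\psi = R\,Y\psi+r,
   \qquad
   r = YX_1\psi+[Y,R]\psi .
\]
Since $R$ is Hermitian,
$\frac{d}{dt}\|Y\psi\|_2^2\le2\|Y\psi\|_2\|r\|_2$, and hence
\[
   \gamma(s) = \|Y\psi(s)\|_2 \le \|Y\psi(0)\|_2+\int_0^s\|r(t)\|_2\,dt .
\]
Now $R$ commutes with $W_1(s)$, and the terms of $R$ that involve
particle $j$ add up to $X_j-V_{1j}(t)/N$. So
$[B_{1j},R]=[B_{1j},X_j]+O(1/N)$, and
\[
   r = YX_1\psi+\frac1N\sum_{j=2}^NB_{1j}X_j\psi
       -\frac1N\sum_{j=2}^NX_jB_{1j}\psi+O(1/N).
\]
The first term has norm at most $3\gamma$ and the second at most
$\gamma$. By Lemma~\ref{average}, the third has norm at most
$\gamma+C/\sqrt N$.
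\end{pf}

\section{Proof of the theorem}

Since $N^{-1/2}\le\delta$, Lemmas~\ref{initial} and \ref{growth} give
\[
   \gamma(s)\le C\delta+\int_0^s\big(5\gamma(t)+C\delta\big)\,dt
   \qquad\hbox{for all } s\ge0 .
\]
By Gronwall's lemma, $\gamma(t)\le C\delta e^{5t}$. We insert this in
Proposition~\ref{speed} and return to the fixed frame, obtaining
\begin{equation}
\label{transport}
   \big\|D_{N:n}(t)-u(t)^{\otimes n}D_{N:n}(0)\,(u(t)^*)^{\otimes n}
   \big\|_{tr} \le Cn\,\delta\,e^{5t}.
\end{equation}
Here we used $n^2/N\le n\delta$ for $n\le\sqrt N$. For larger $n$ the
bound is trivial, because $n\delta\ge1$ and the left side is at most $2$.

By (\ref{unitary}), conjugation by $u(t)^{\otimes n}$ carries $F_n^-(0)$
to $F_n^-(t)$. The second operator in (\ref{transport}) is therefore at
distance $\varepsilon_n(D_N(0))$ from $F_n^-(t)$ in the trace norm. This
proves (\ref{rate}).

If $\{D_N(0)\}$ has Slater closure, then by (\ref{opnorm}) the right
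side of (\ref{rate}) tends to $0$ for each fixed $n$ and $t$. The case
$n=1$ is the asserted convergence of $D_{N:1}(t)-F^{(N)}(t)$. Finally,
telescoping the difference of tensor powers and using
$\|\Sigma_n\|\le n!$, we find that
\[
   \varepsilon_n(D_N(t))
   \le \big\|D_{N:n}(t)-F_n^-(t)\big\|_{tr}
   + n\cdot n!\,\big\|D_{N:1}(t)-F(t)\big\|_{tr}
   \longrightarrow 0 .
\]
Thus $\{D_N(t)\}$ has Slater closure. \hfill$\square$

\section{Appendix: the estimate for wavefunctions}

This appendix, which is not needed for the proof, translates
(\ref{transport}) into the language of orbitals. Let
$\HH=L^2(\mathbb{R}^3)$, and let $V$ be multiplication by $v(x-y)$ with
$v$ bounded, real and even. Write $P_\Psi$ for the projector onto a unit
vector $\Psi$. Suppose that $D_N(0)=P_{\Psi_N}$, where $\Psi_N$ is the
Slater determinant of orthonormal orbitals $\varphi_1,\ldots,\varphi_N$.
Then
\[
   F(0)=\frac1N\sum_{k=1}^NP_{\varphi_k},
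   \qquad
   F_n^-(0)=\frac{N!}{N^n(N-n)!}\,D_{N:n}(0).
\]
Hence $\|F(0)\|=\varepsilon_2=1/N$ and $\varepsilon_3\le3/N$, so that
$\delta^2\le6/N$.

By (\ref{unitary}), the orthonormal orbitals
$\varphi_k(t)=u(t)\varphi_k$ satisfy
$F(t)=\frac1N\sum_kP_{\varphi_k(t)}$. Writing out $M(t)$ shows that they
solve, in the mild sense, the orbital form of the TDHF equations:
\[
   i\hbar\frac{\partial\varphi_k}{\partial t}
   = L\varphi_k+\frac1N\sum_{l=1}^N\big(v*|\varphi_l|^2\big)\varphi_k
   -\frac1N\sum_{l=1}^N\big(v*(\overline{\varphi_l}\,\varphi_k)\big)\varphi_l .
\]
Their Slater determinant is $\Phi_N(t)=u(t)^{\otimes N}\Psi_N$. If
$\Psi_N(t)=e^{-itH_N/\hbar}\Psi_N$ is the exact wavefunction, then
(\ref{transport}) reads
\[
   \big\|(P_{\Psi_N(t)})_{:n}-(P_{\Phi_N(t)})_{:n}\big\|_{tr}
   \le \frac{Cn}{\sqrt N}\,e^{5\|v\|_\infty t/\hbar}
\]
for all $n\le N$ and $t\ge0$. For determinants we thus recover the rate
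$N^{-1/2}$ that is familiar from the counting method \cite{PP}.

\end{document}
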